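\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\SosFamily}{\mathcal{W}_S}

\title{A short proof of size forcing\\ for 2-step graphons with an independent part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_k(W)$ count the edges of the random graph on $k$ vertices sampled from a graphon~$W$. A question of Vera T.\ S\'os asks if the distributions of $X_2(W),X_3(W),\dots$ determine $W$ up to weak isomorphism. Cooley, Kang and Pikhurko proved that they do when $W$ is a 2-step graphon with value $0$ inside a part of measure $a$, value $p>0$ between the parts and value $q>0$ inside the other part, provided that $(1-a)q\le(1-2a)p$.

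We give a short, self-contained proof of this theorem. The proof also shows that the inequality between $a$, $p$ and $q$ is not needed.
\end{abstract}

\section{Introduction}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Graphons are the limit objects of dense graphs; see Lov\'asz~\cite{Lovasz} for their theory. To generate the \emph{$k$-sample} $\G(k,W)$, choose independent uniform points $x_1,\dots,x_k\in[0,1]$ and, given these points, join distinct $i,j\in[k]:=\{1,\dots,k\}$ with probability $W(x_i,x_j)$, independently for all pairs. Two graphons are \emph{weakly isomorphic} if, for each $k$, their $k$-samples are identically distributed.

Suppose that we observe only the \emph{size} $X_k(W):=|E(\G(k,W))|$ of each sample. Following~\cite{CKP}, we write $W\in\SosFamily$ if this suffices to identify $W$: every graphon $U$ such that $X_k(U)$ is distributed as $X_k(W)$ for all $k$ is weakly isomorphic to~$W$. In 2012, S\'os raised the following problem (see~\cite{CKP,Csoka}).

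\begin{question}[S\'os]\label{q:Sos}
Does $\SosFamily$ contain all graphons?
\end{question}

Cs\'oka~\cite{Csoka} showed that $\SosFamily$ contains the constant graphons. As reported in~\cite{CKP}, this was also found by Fox, {\L}uczak and S\'os, after Alon and Sliacan had each settled the constant~$\frac12$. Cooley, Kang and Pikhurko~\cite{CKP} then turned to graphons with two steps. Their main result, \cite[Theorem~3]{CKP}, is the following statement under the additional hypothesis $(1-a)q\le(1-2a)p$.

\begin{theorem}\label{th:main}
Let $a\in[0,1]$ and $p,q\in(0,1]$. Partition $[0,1]$ into sets $A$ and $B$ of measures $a$ and $1-a$. Then the graphon $W$ that equals $0$ on $A^2$, $p$ on $(A\times B)\cup(B\times A)$ and $q$ on $B^2$ belongs to~$\SosFamily$.
\end{theorem}

The purpose of this note is to give a simple proof of Theorem~\ref{th:main}. We know of no earlier proof of the result of Cooley, Kang and Pikhurko other than their own.

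Call a measurable set $A$ \emph{independent} in a graphon $U$ if $U=0$ almost everywhere on~$A^2$. As in~\cite{CKP}, the first task is to detect such a set from the sizes of samples.

\begin{theorem}[Cooley, Kang and Pikhurko~\cite{CKP}]\label{th:alpha}
Every graphon $U$ has an independent set of measure at least $\limsup_{k\to\infty}\pr(X_k(U)=0)^{1/k}$.
\end{theorem}

This is the non-trivial half of \cite[Theorem~6]{CKP}. It is proved there by applying the container method to finite graphs and returning to graphons by means of Azuma's inequality and the sampling lemma for the cut-distance. We replace all of this by a single averaging argument: the common non-neighbourhood of a sample conditioned to have no edges is, on average, large and almost independent. This is in the spirit of dependent random choice (see~\cite{FoxSudakov}) and of the clique tester of Goldreich, Goldwasser and Ron~\cite{GGR}; another probabilistic substitute for containers was given by Nenadov~\cite{Nenadov}. The final passage to a weak limit, which is also used in~\cite{CKP}, comes from Hladk\'y, Hu and Piguet~\cite{HHP}.

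For the rest of the proof we keep the plan of~\cite{CKP}: classify samples by the number of their points outside $A$, and compare exponential growth rates to control degrees and then codegrees. In~\cite{CKP} this is done for $\pr(X_k=0)$ and $\pr(X_k\le1)$. It bounds the degrees from one side only, and the additional hypothesis is used for the other side. We work instead with the generating function~$\E(z^{X_k})$. Splitting a sample into two halves relates its values at $z=\frac12$ and $z=\frac14$, and this gives the degrees exactly. The splitting is a variant of Hoeffding's averaging argument for $U$-statistics \cite[Section~5]{Hoeffding}. The same generating function then determines the rest of the graphon, with no spectral theory and no counting of subgraphs by their position relative to $A$ and~$B$. The last step amounts to Cs\'oka's theorem, whose short proof we include.

\subsubsection*{Paper overview}

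Section~\ref{sec:notation} fixes notation and Section~\ref{sec:aux} contains two short lemmas. We prove Theorem~\ref{th:alpha} in Section~\ref{sec:alpha} and Theorem~\ref{th:main} in Section~\ref{sec:main}, and end with some remarks in Section~\ref{sec:concluding}.

\section{Notation}\label{sec:notation}

Changing a graphon on a null set does not affect the distribution of its samples, so we take all sets and functions to be Borel. Integrals are with respect to the Lebesgue measure, and we use Fubini's theorem freely. For a random variable $Y$ and an event $\mathcal E$, we write $\E(Y;\mathcal E):=\E(Y\,\mathbf 1_{\mathcal E})$. When a set $B\subseteq[0,1]$ has been fixed,
$$
N_k:=|\{i\in[k]: x_i\in B\}|
$$
denotes the number of points of the $k$-sample that fall into~$B$.

\section{Some auxiliary results}\label{sec:aux}

The first lemma is a standard observation, familiar from the theory of quasirandom graphs of Chung, Graham and Wilson~\cite{CGW}.

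\begin{lemma}\label{lm:Gram}
Let $S,T\subseteq[0,1]$ and let $D:S\times T\to\mathbb R$ be bounded. If
$$
\int_T D(x,y)D(x',y)\dd y\le0\quad\mbox{for a.e.\ $(x,x')\in S^2$,}
$$
then $D=0$ a.e.
\end{lemma}

\begin{proof}
For any $R\subseteq S$, integrating the assumption over $R^2$ gives $\int_T\big(\int_R D(x,y)\dd x\big)^2\dd y\le0$. Hence $D$ has integral $0$ over every measurable rectangle in $S\times T$, and so it vanishes a.e.
\end{proof}

The second lemma bounds the contribution of samples with two or more points in a given set.

\begin{lemma}\label{lm:halves}
For every graphon $U$, every set $B\subseteq[0,1]$ and every $k\ge2$,
$$
\E\big(2^{-X_{2k}(U)};N_{2k}\ge2\big)\le\binom{2k}{2}\Big(\E\big(4^{-X_k(U)};N_k\ge1\big)\Big)^2 .
$$
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of partitions of $[2k]$ into two $k$-sets that separate the vertices $1$ and~$2$. For $\pi\in\Pi$, let $e_\pi$ count the edges of $\G(2k,U)$ that lie inside a class of~$\pi$. The proportion of $\pi\in\Pi$ that keep a given pair of vertices together is $0$, $\frac12$ or $\frac{k-2}{2k-3}$. Thus, for every outcome of the sample, the average of $e_\pi$ over $\Pi$ is at most $X_{2k}(U)/2$. By convexity,
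$$
2^{-X_{2k}(U)}\le\frac1{|\Pi|}\sum_{\pi\in\Pi}4^{-e_\pi}.
$$
The classes of each fixed $\pi$ carry two independent $k$-samples, one containing $x_1$ and the other containing~$x_2$. Therefore
$$
\E\big(2^{-X_{2k}(U)};x_1,x_2\in B\big)\le\Big(\E\big(4^{-X_k(U)};x_1\in B\big)\Big)^2\le\Big(\E\big(4^{-X_k(U)};N_k\ge1\big)\Big)^2.
$$
By symmetry, the same bound holds for any pair of points in place of $x_1,x_2$. Summing over the pairs proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{th:alpha}}\label{sec:alpha}

\begin{proof}[Proof of Theorem~\ref{th:alpha}]
Put $u_k:=\pr(X_k(U)=0)$ and $r:=\limsup u_k^{1/k}$. We may assume that $r>0$. Then the non-increasing sequence $(u_k)$ is positive, and $\limsup u_{k+1}/u_k\ge r$. For $g:[0,1]\to[0,1]$, let
$$
Q(g):=\int_{[0,1]^2}U(x,y)g(x)g(y)\dd x\dd y .
$$

Take the sample $\G(k+2,U)$. Let $\mathcal E$ be the event that $[k]$ spans no edge, and define the random function $g(y):=\prod_{i=1}^k(1-U(x_i,y))$. Then $\pr(\mathcal E)=u_k$ and $\E(\int g;\mathcal E)=u_{k+1}$, while $\E(Q(g);\mathcal E)$ is the probability that $\{k+1,k+2\}$ is the only edge of the sample. By symmetry, each of the $k$ events ``$\{i,k+1\}$ is the only edge'', $i\in[k]$, has this same probability. These events are disjoint and contained in $\mathcal E$, so $\E(Q(g);\mathcal E)\le u_k/k$.

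Taking the conditional expectation of $\int g-\sqrt k\,Q(g)$ given $\mathcal E$, we see that some outcome $g_k:[0,1]\to[0,1]$ of $g$ satisfies
$$
\int g_k-\sqrt k\,Q(g_k)\ge\frac{u_{k+1}}{u_k}-\frac1{\sqrt k}.
$$
In particular, $\limsup\int g_k\ge r$ and $Q(g_k)\le2/\sqrt k$.

By weak compactness in $L^2([0,1])$, a subsequence of $(g_k)$ converges weakly to some $f:[0,1]\to[0,1]$ with $\int f\ge r$. Along this subsequence, the uniformly bounded functions $g_k(x)g_k(y)$ converge weakly to $f(x)f(y)$ in $L^2([0,1]^2)$, since the test functions of the form $h(x)h'(y)$ span a dense subspace. Testing against $U$ gives $Q(f)=0$. Hence $\{x:f(x)>0\}$ is an independent set, and its measure is at least $\int f\ge r$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $X_k(U)$ is distributed as $X_k(W)$ for all~$k$. Since $\pr(X_k(W)=0)\ge a^k$, Theorem~\ref{th:alpha} shows that $U$ has an independent set of measure at least $a$, and hence one of measure exactly~$a$. The distribution of $\G(k,W)$ depends only on $a$, $p$ and $q$, so we may take this set to be the part $A$ of~$W$. We will show that $U=W$ a.e. This holds on $A^2$, so assume that $b:=1-a$ is positive.

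For $z\in(0,1)$, write
$$
U_z:=1-(1-z)U,\qquad p_z:=1-(1-z)p,\qquad q_z:=1-(1-z)q.
$$
Let $T_{k,i}(U,z):=\E(z^{X_k(U)};N_k=i)$ and $T_{k,\ge m}:=\sum_{i=m}^k T_{k,i}$. Given the sampled points, the expectation of $z^{X_k(U)}$ is $\prod_{j<\ell}U_z(x_j,x_\ell)$. Since $U_z=1$ a.e.\ on $A^2$, the points in $A$ can be integrated out separately:
\begin{equation}\label{eq:TU}
T_{k,i}(U,z)=\binom ki\int_{B^i}\ \prod_{j<\ell\le i}U_z(x_j,x_\ell)\,\bigg(\int_A\prod_{j\le i}U_z(x_j,y)\dd y\bigg)^{k-i}\dd x_1\dots\dd x_i .
\end{equation}
For $W$, this reads
\begin{equation}\label{eq:TW}
T_{k,i}(W,z)=\binom ki\, b^i\,q_z^{\binom i2}\,(ap_z^i)^{k-i}.
\end{equation}
We have $\E(z^{X_k(U)})=\E(z^{X_k(W)})$, and $T_{k,0}=a^k$ for both graphons. Hence
\begin{equation}\label{eq:same}
T_{k,\ge1}(U,z)=T_{k,\ge1}(W,z).
\end{equation}
Since $q_z<1$, for each $\e>0$ there is $C$ such that $b^iq_z^{\binom i2}\le C\e^i$ for all~$i$. By~\eqref{eq:TW} and the binomial theorem, $T_{k,\ge m}(W,z)\le C(ap_z^m+\e)^k$. Thus, for fixed $m$ and $z$,
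\begin{equation}\label{eq:tail}
T_{k,\ge m}(W,z)\le\big(ap_z^m+o(1)\big)^k\quad\mbox{as $k\to\infty$.}
\end{equation}

The first two claims below are trivial when $a=0$, so we assume in their proofs that $a>0$.

\begin{claim}\label{cl:degree}
For a.e.\ $x\in B$, we have $\int_AU(x,y)\dd y=ap$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $k\to\infty$ through even values. By Lemma~\ref{lm:halves}, \eqref{eq:same} and~\eqref{eq:tail}, both $T_{k,\ge2}(U,\frac12)$ and $T_{k,\ge2}(W,\frac12)$ are at most
$$
\binom k2\,T_{k/2,\ge1}(W,\tfrac14)^2\le\big(ap_{1/4}+o(1)\big)^k.
$$
As $p>0$, we have $p_{1/4}<p_{1/2}$. So this bound is negligible compared with $T_{k,1}(W,\frac12)=kb(ap_{1/2})^{k-1}$, and~\eqref{eq:same} gives
$$
\frac{T_{k,1}(U,\frac12)}{T_{k,1}(W,\frac12)}=\frac1b\int_B\phi(x)^{k-1}\dd x\to1,\quad\mbox{where }\ \phi(x):=\frac{\int_AU_{1/2}(x,y)\dd y}{ap_{1/2}}\ge0.
$$
Since these integrals stay bounded, $\phi\le1$ a.e.\ on~$B$. Then $\int_B\phi^{k-1}$ tends to the measure of $\{x\in B:\phi(x)=1\}$, which must therefore be~$b$. So $\phi=1$ a.e.\ on $B$, which is equivalent to the claim.
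\end{proof}

\begin{claim}\label{cl:across}
We have $U=p$ a.e.\ on $B\times A$.
\end{claim}

\begin{proof}[Proof of Claim]
Take $z=\frac12$ and let $c(x,x'):=\int_AU_z(x,y)U_z(x',y)\dd y$. By Claim~\ref{cl:degree}, the terms with $i=1$ in~\eqref{eq:same} cancel. Using $U_z\ge\frac12$ in~\eqref{eq:TU}, and then~\eqref{eq:tail}, we obtain
$$
\frac12\int_{B^2}c^{\,k-2}\le T_{k,2}(U,z)\le T_{k,\ge2}(U,z)=T_{k,\ge2}(W,z)\le\big(ap_z^2+o(1)\big)^k .
$$
Letting $k\to\infty$ shows that $c\le ap_z^2$ a.e.\ on~$B^2$. By Claim~\ref{cl:degree} again, for a.e.\ $(x,x')\in B^2$,
$$
\int_A\big(U_z(x,y)-p_z\big)\big(U_z(x',y)-p_z\big)\dd y=c(x,x')-ap_z^2\le0.
$$
Lemma~\ref{lm:Gram} now gives $U_z=p_z$, that is, $U=p$, a.e.\ on $B\times A$.
\end{proof}

\begin{claim}\label{cl:inside}
We have $U=q$ a.e.\ on $B^2$.
\end{claim}

\begin{proof}[Proof of Claim]
By Claim~\ref{cl:across}, \eqref{eq:TU} and~\eqref{eq:TW}, the identity~\eqref{eq:same} becomes
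$$
\sum_{i=1}^k\binom ki(ap_z^i)^{k-i}\,\Delta_i=0,\quad\mbox{where }\ \Delta_i:=\int_{B^i}\ \prod_{j<\ell\le i}U_z(x_j,x_\ell)\dd x_1\dots\dd x_i-b^iq_z^{\binom i2}.
$$
The coefficient of $\Delta_k$ is $1$, so $\Delta_k=0$ for all $k$ by induction. Put $D:=U-q$ and $s:=(z-1)/q_z$, so that $U_z=q_z(1+sD)$. Then $\Delta_k=0$ says that
$$
\int_{B^k}\ \prod_{j<\ell\le k}\big(1+sD(x_j,x_\ell)\big)\dd x_1\dots\dd x_k=b^k .
$$
As $z$ ranges over $(0,1)$, the number $s$ takes infinitely many values. So this is an identity of polynomials in~$s$.

For $k=3$, the coefficient of $s^2$ is $3\int_B\big(\int_BD(x,y)\dd y\big)^2\dd x$. Hence $\int_BD(x,y)\dd y=0$ for a.e.\ $x\in B$. For $k=4$, the coefficient of $s^4$ is a sum over the graphs on $[4]$ with four edges. Twelve of these have a vertex of degree one, and contribute $0$ once that vertex is integrated out. The other three are $4$-cycles, so
$$
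3\int_{B^2}\bigg(\int_BD(x,y)D(x',y)\dd y\bigg)^2\dd x\dd x'=0.
$$
The inner integral thus vanishes a.e., and Lemma~\ref{lm:Gram} gives $D=0$ a.e.\ on~$B^2$.
\end{proof}

Claims~\ref{cl:across} and~\ref{cl:inside}, together with the independence of $A$, show that $U=W$ a.e. Hence $W\in\SosFamily$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The proof of Theorem~\ref{th:main} uses the distributions of $X_2$, $X_3$ and $X_4$ and, for each larger $k$, only the three numbers $\pr(X_k=0)$, $\E(2^{-X_k})$ and $\E(4^{-X_k})$.

Each of the assumptions on $p$ and $q$ enters once: $q>0$ gives the bound~\eqref{eq:tail}, and $p>0$ separates the two growth rates in Claim~\ref{cl:degree}. We have not treated the cases with $pq=0$. The argument also relies on $W$ vanishing inside one part (or, after passing to $1-W$, being equal to $1$ there), so it does not answer Question~\ref{q:Sos} for general 2-step graphons.

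\end{document}
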